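\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem*{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Nodal families and the Hilbert property]{Nodal families and the Hilbert property for del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demeio, Streeter and Winter established the Hilbert property, over finitely generated fields of characteristic zero, for the degree-one del Pezzo surfaces with dense rational points in a family introduced by Nijgh. We give a shorter proof, which also derives the density from one suitable point. The necessary computations take place at the base point of the anticanonical pencil, and the passage from one point to the Hilbert property uses no deep result other than Faltings' theorem.
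\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The background to this paper is a problem raised in \cite{CTS}.

\begin{question}[Colliot-Th\'el\`ene--Sansuc]
If $V$ is a unirational projective variety over a Hilbertian field $K$, must $V$ have the Hilbert property?
\end{question}

Roughly speaking, $V$ has the Hilbert property if finitely many covers of $V$ never account for all of its rational points; the definition is recalled in Section~\ref{sec:HP}. Curves of genus one are well suited to proving it. Such a curve may have infinitely many rational points, while by Faltings' theorem only finitely many of them lift to a given ramified cover. Corvaja and Zannier \cite{CZ} used this on the Fermat quartic surface, and Demeio \cite{DEM} extended their method to surfaces with several genus-one fibrations. Building on \cite{DEM}, Demeio, Streeter and Winter \cite[Thm.~1.1]{DSW} obtained a criterion which combines fibrations with a possibly non-linear family of curves.

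We use a criterion that needs no fibration. Let $S$ be a smooth projective geometrically integral surface with generic point $\eta$. By a \emph{nodal family} on $S$ we mean a closed subscheme $X\subset B\times S$, flat over a dense open subset $B\subset S$, such that for each $P\in B$ the fiber $X_P$ is an ample, geometrically integral curve of geometric genus one with a node at $P$. Let $\phi\colon X\to S$ be the second projection. We say that the family has \emph{no envelope} if $\phi$ is smooth at every point of $X_\eta$ that it does not send to $\eta$.

\begin{theorem}\label{thm:criterion}
Let $K$ be a finitely generated extension of $\Q$, and let $S/K$ be a surface as above such that $S_{\bar K}$ is algebraically simply connected. Suppose that $S$ carries a nodal family $X$ with no envelope, and that the points $P\in B(K)$ for which $X_P(K)$ is infinite are Zariski-dense. Then $S$ has the Hilbert property.
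\end{theorem}

Our application is to del Pezzo surfaces of degree one. Over number fields, those with a general conic fibration have the Hilbert property by work of Demeio and Streeter \cite{DS}. For Picard rank one, even the density of rational points is open in general, and unirational examples were found only recently \cite{CLOP}. Desjardins and Winter \cite{DW} gave a density criterion for one family of surfaces, which Nijgh \cite{NIJ} extended to the family \eqref{eq:S} below. The main theorem of \cite{DSW} is the Hilbert property for Nijgh's surfaces. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $K$ be a finitely generated extension of $\Q$. Take polynomials
\[
a_4(u)=au+b,\qquad a_6(u)=cu^2+du+e,\qquad f(t)=f_3t^3+f_2t^2+f_1t+f_0
\]
over $K$, with $f_3\neq0$, such that the surface
\begin{equation}\label{eq:S}
S\colon\ y^2=x^3+a_4(f(z/w))\,xw^4+a_6(f(z/w))\,w^6
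\end{equation}
in $\P(2,3,1,1)$ is smooth. Let $t_0\in K$ be such that
\begin{equation}\label{eq:hyp}
f''(t_0),\quad (a_4\circ f)'(t_0),\quad (a_6\circ f)'(t_0)\qquad\text{are not all zero.}
\end{equation}
If the Weierstrass cubic $E=S\cap\{z=t_0w\}$ has a non-torsion $K$-point, then $S$ has the Hilbert property over $K$.
\end{theorem}

Here $E$ is the fiber over $t_0$ of the elliptic fibration obtained by blowing up the base point $\mathcal O=[1:1:0:0]$ of $|{-K_S}|$. It may be singular, in which case we use the group law on its smooth locus. Uniform boundedness of torsion then gives the following.

\begin{corollary}\label{cor:dense}
A smooth surface \eqref{eq:S} over a finitely generated extension $K$ of $\Q$ has the Hilbert property if and only if $S(K)$ is Zariski-dense.
\end{corollary}

\begin{remark}\label{rem:compare}
In place of \eqref{eq:hyp}, the statement of \cite[Thm.~1.2]{DSW} asks that $f(t)-f(t_0)$ be separable and that $3t_0+2f_2/f_3\neq0$. Every surface \eqref{eq:S} can be written with $f_2=0$. The inequality then reads $f''(t_0)\ne0$, so it implies \eqref{eq:hyp}, and separability is not needed. When $f_2\neq0$, separability gives $f'(t_0)\neq0$, and \eqref{eq:hyp} still follows unless
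\begin{equation}\label{eq:exc}
a=2cf(t_0)+d=f''(t_0)=0.
\end{equation}

In this one configuration we do not reprove density. There the printed statement follows from Corollary~\ref{cor:dense} and \cite[Thm.~3.1]{NIJ}, which, as quoted in \cite[Rem.~1.3]{DSW}, says that the hypothesis of \cite[Thm.~1.2]{DSW} is equivalent to the density of $S(K)$. The proof in \cite{DSW} depends on Nijgh's density argument in all cases. We suspect that \eqref{eq:exc} was not meant to be allowed: the printed inequality is not invariant under translation of $t$, whereas without the factor $2$ it is exactly $f''(t_0)\neq0$. See also Remark~\ref{rem:flex}.
\end{remark}

We apply Theorem~\ref{thm:criterion} to the same curves as \cite{DW,NIJ,DSW}. Setting $u=f(t)$ presents $S$ as a triple cover of a cubic surface, and $X_P$ is the inverse image of the tangent plane section at the image of $P$; this description is due to Koll\'ar \cite[Rem.~2.3]{DW}. We write down a plane cubic model $C_P$ of $X_P$, and observe that it still makes sense at $P=\mathcal O$, where it is a smooth cubic with a flex at the origin. The non-degeneracy conditions that we need can be read off at this point. Moreover, if $P$ is $p$-adically close to $\mathcal O$, then the tangent at the origin meets $C_P$ again in the kernel of reduction, hence in a non-torsion point unless the origin is a flex. This gives density.

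The geometric simplification is that the family has no envelope, by the computation which underlies projective biduality. This treats all branch curves at once, whereas \cite{DSW} proves transversality to the anticanonical curves and handles the remaining covers by the method of \cite{DEM}. It also yields the irreducibility statement that is a separate hypothesis in \cite[Thm.~1.1]{DSW}. For that step we borrow from the proof of \cite[Prop.~3.12]{DSW} the idea of using the two branches of the node; the conclusion is in the spirit of Nori's Lefschetz theorem for nodal curves \cite{NOR}. Thus the proof of Theorem~\ref{thm:main} uses no result of \cite{DEM,DSW,DW,NIJ}. It also avoids the theorems of Merel and Lang--N\'eron, the classification of singular cubic surfaces, and the Euler numbers and Mordell--Weil groups of elliptic surfaces.

\section{Nodal families and the Hilbert property}

This section contains the proof of Theorem~\ref{thm:criterion}. From now on, $K$ is a finitely generated extension of $\Q$.

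\subsection{Hilbert property}\label{sec:HP}

\begin{definition}
Let $V$ be a normal geometrically integral variety over a field $k$ of characteristic zero. A \emph{cover} of $V$ is a finite surjective morphism $\psi\colon Y\to V$ of degree at least $2$, with $Y$ normal and geometrically integral. The variety $V$ has the \emph{Hilbert property} if $V(k)\setminus\bigcup_i\psi_i(Y_i(k))$ is Zariski-dense for every finite collection of covers $\psi_i\colon Y_i\to V$.
\end{definition}

Equivalently, $V(k)$ is not thin in the sense of \cite[\S3.1]{SER}. We use two standard results.

\begin{itemize}
\item \emph{Faltings' theorem} \cite[Thm.~3, p.~205]{FW}. A curve over $K$ whose geometric irreducible components all have geometric genus at least $2$ has finitely many $K$-points.
\item \emph{Purity of the branch locus} \cite[Exp.~X, 3.1]{SGA}. A cover of a smooth surface is either \'etale or branched along a curve.
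\end{itemize}

Recall also that a cover of a smooth surface is flat, because normal surfaces are Cohen--Macaulay.

\subsection{Nodal families}

\begin{proposition}\label{prop:genus}
Suppose that $S_{\bar K}$ is algebraically simply connected and that $X$ is a nodal family on $S$ with no envelope. Let $\psi\colon Y\to S$ be a cover. Then, for all $P$ in a dense open subset of $B$, every geometric irreducible component of $\psi^{-1}(X_P)$ has geometric genus at least $2$.
\end{proposition}

\begin{proof}
We may extend the ground field to $k=\bar K$. Put $L=k(B)$, and let $C$ be the normalization of $X_\eta$, a smooth curve of genus one over $L$. Let $X^o\subset X$ be the open subset on which $\phi$ is smooth, and let $\Gamma=X^o\cap X_\eta$. Since $X^o$ is regular, so is $\Gamma$, and we view it as an open subset of $C$. All fiber products over $S$ are taken along $\phi$.

\smallskip
\textbf{Ramification.} We claim that, for every cover $Y\to S$, the scheme $\Gamma\times_SY$ is a smooth $L$-curve which is ramified over $\Gamma$.

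The scheme $X^o\times_SY$ is smooth over $Y$, hence normal. Its generic fiber over $B$ is $\Gamma\times_SY$, which is therefore normal. Being finite and flat over $\Gamma$, it is a smooth curve. By simple connectedness and purity, $Y\to S$ is branched along some curve $D\subset S$. The curve $X_\eta\subset S_L$ is ample, so it meets $D_L$. A point of the intersection is sent by $\phi$ into $D$, and so lies in $\Gamma$ because there is no envelope. The ramification locus, being the support of $\Omega^1_{Y/S}$, commutes with base change. Hence $\Gamma\times_SY\to\Gamma$ is ramified above this point.

\smallskip
\textbf{Irreducibility.} Let $M$ be the function field of $C$, let $N=\phi^*k(S)\subset M$, and let $N'$ be the algebraic closure of $N$ in $M$. We claim that $N'=N$.

Choose a point $\gamma\in C$ above the node $(\eta,\eta)$ of $X_\eta$. As $\gamma$ maps to $\eta\in S$, its local ring contains $N$; being integrally closed, it contains $N'$. So $N'$ embeds over $N$ in the residue field of $\gamma$. Now $\phi$ maps the diagonal isomorphically onto $B$, so the residue field of $(\eta,\eta)$ is $N$. Since a node has two branches, we get $[N':N]\le2$.

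Suppose that $[N':N]=2$, and let $Y'\to S$ be the normalization of $S$ in $N'$. By the first step, $\Gamma\times_SY'$ is the normalization of $\Gamma$ in $M\otimes_NN'\cong M\times M$, that is, two disjoint copies of $\Gamma$. But the first step also says that it is ramified over $\Gamma$. This contradiction proves the claim. As the characteristic is zero, $M/N$ is then a regular extension. Hence $M\otimes_Nk(Y)$ is a field, and $\Gamma\times_SY$ is irreducible.

\smallskip
\textbf{Genus.} Some geometric component of $\Gamma\times_SY$ is ramified over $\Gamma_{\bar L}\subset C_{\bar L}$, and so has geometric genus at least $2$ by the Riemann--Hurwitz formula. By irreducibility the geometric components are conjugate over $L$, so all of them do. This proves the assertion for the generic fiber of $X\times_SY\to B$. Over a dense open subset of $B$, the normalization of $X\times_SY$ is smooth and proper, and its fibers are the normalizations of the curves $\psi^{-1}(X_P)$. The genera of the geometric components are constant in such a family.
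\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take finitely many covers $\psi_i\colon Y_i\to S$ and a proper closed subset $Z\subset S$. By hypothesis, we can choose $P\in B(K)\setminus Z$ such that $X_P(K)$ is infinite and the conclusion of Proposition~\ref{prop:genus} holds at $P$ for every $\psi_i$. By Faltings' theorem, only finitely many points of $X_P(K)$ lie in $\bigcup_i\psi_i(Y_i(K))$. Only finitely many lie in $Z$, since $X_P$ is irreducible and contains $P$. So some point of $S(K)$ lies in neither.
\end{proof}

\section{A nodal family on degree-one del Pezzo surfaces}

Let $S$ be a smooth surface \eqref{eq:S}. Writing $u$ for the cubic form $w^3f(z/w)$, its equation is $G(x,y,u,w)=0$, where
\[
G(x,y,u,w)=x^3+(awu+bw^4)x+cu^2+dw^3u+ew^6-y^2.
\]
We have $c\neq0$: otherwise the equation would have no constant or linear terms in the chart $z=1$, and $S$ would be singular at $[0:0:1:0]$.

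For a point $P=[x:y:z:w]$ of $S$ with $y\neq0$, put
\begin{gather*}
\lambda=\frac{3x^2+awu+bw^4}{2y},\qquad \mu=\frac{awx+2cu+dw^3}{2y},\\
h_1=\lambda^2-3x,\qquad h_2=2\lambda\mu-aw,\qquad h_3=\mu^2-c,\\
g_1=3f_3z^2+2f_2zw+f_1w^2,\qquad g_2=3f_3z+f_2w.
\end{gather*}
Thus $\lambda$ and $\mu$ are the slopes of the tangent plane to $G=0$ for fixed $w$, and expanding $G$ along this plane gives
\begin{equation}\label{eq:taylor}
G(x+r,\ y+\lambda r+\mu v,\ u+v,\ w)=r^3-(h_1r^2+h_2rv+h_3v^2).
\end{equation}
Replacing $z$ by $z+\tau$ adds $g_1\tau+g_2\tau^2+f_3\tau^3$ to $u$.

\begin{definition}
We attach two curves to $P$.
\begin{enumerate}
\item Let $C_P$ be the projective plane cubic with affine equation
\[
g_1\tau+g_2\tau^2+f_3\tau^3=h_1s+h_2s^2+h_3s^3,
\]
and let $o$ be its point $(s,\tau)=(0,0)$.
\item If $w\neq0$, scale the coordinates of $P$ so that $w=1$. Let $X_P\in|{-3K_S}|$ be the curve of points $Q=[x':y':z':w']$ of $S$ satisfying
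\[
\ell(P,Q):=(y'-yw'^3)-\lambda\,(x'w'-xw'^3)-\mu\,(u'-uw'^3)=0,
\]
where $u'=w'^3f(z'/w')$. Note that $P\in X_P$.
\end{enumerate}
\end{definition}

Rescaling the coordinates of $P$ by $\epsilon$ multiplies $g_i$ and $h_i$ by $\epsilon^{3-i}$, and so only multiplies the coordinates $s,\tau$ on $C_P$ by $\epsilon$.

\begin{lemma}\label{lem:model}
Suppose that $wh_3\neq0$ and that $C_P$ is smooth. Then $X_P$ is geometrically integral and, with $R(s)=h_1+h_2s+h_3s^2$, the formula
\[
\nu_P(s,\tau)=[\,x+R(s):y+(\lambda+\mu s)R(s):z+\tau:w\,]
\]
defines a birational map from $C_P$ to $X_P$. If also $g_1(h_2^2-4h_1h_3)\neq0$, then $P$ is a node of $X_P$.
\end{lemma}

\begin{proof}
We may take $w=1$. In the chart $w'=1$, put $r=x'-x$ and $\tau=z'-z$. Eliminating $y'$ and using \eqref{eq:taylor} identifies this part of $X_P$ with the curve
\[
r^3=h_1r^2+h_2rv+h_3v^2,\qquad\text{where } v=g_1\tau+g_2\tau^2+f_3\tau^3,
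\]
in the $(r,\tau)$-plane. The assertion about the node follows. Where $r\neq0$, the substitution $s=v/r$ turns the equation into $r=R(s)$, $v=sR(s)$. It thus gives an isomorphism onto the open subset $R(s)\neq0$ of the affine part of $C_P$, with inverse $\nu_P$. We have omitted only finitely many points of the divisor $X_P$: if $r=0$ then $v=0$, and if $w'=0$ then $y'=\mu f_3z'^3$ and $x'^3=h_3f_3^2z'^6$.
\end{proof}

Now consider the base point $\mathcal O$, where $z=w=0$ and $y^2=x^3$. There
\begin{equation}\label{eq:atO}
\lambda=\frac{3x^2}{2y},\qquad \mu=g_1=g_2=h_2=0,\qquad h_1=-\frac34x,\qquad h_3=-c.
\end{equation}
In particular $h_2^2-4h_1h_3=-3cx\neq0$, and
\begin{equation}\label{eq:CO}
C_{\mathcal O}\colon\ f_3\tau^3=-s\left(cs^2+\tfrac34x\right)
\end{equation}
is smooth, because the right-hand side is a separable cubic. Since $g_1$ is not identically zero, the conditions
\[
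wy\neq0,\qquad g_1h_3(h_2^2-4h_1h_3)\neq0,\qquad C_P\text{ is smooth}
\]
define a dense open subset $B\subset S$. Let $X\subset B\times S$ be the divisor $\ell=0$. It contains no fiber of $B\times S\to B$, so it is flat over $B$. By Lemma~\ref{lem:model} and the ampleness of $-K_S$, it is a nodal family.

\begin{proposition}\label{prop:envelope}
The family $X$ has no envelope.
\end{proposition}

\begin{proof}
Take $w=1$ on $B$. Since $y\ne0$ and $f'(z)=g_1\neq0$, the functions $x,u$ are \'etale coordinates on $B$, and $\mathrm dy=\lambda\,\mathrm dx+\mu\,\mathrm du$. Differentiating the expressions for $2y\lambda$ and $2y\mu$ gives
\[
-2y\,\mathrm d\lambda=2h_1\,\mathrm dx+h_2\,\mathrm du,\qquad
-2y\,\mathrm d\mu=h_2\,\mathrm dx+2h_3\,\mathrm du.
\]
As $h_2^2\neq4h_1h_3$, the forms $\mathrm d\lambda$ and $\mathrm d\mu$ are independent at every point of $B$. In the differential of $\ell$ with respect to $P$, the terms in $\mathrm dx,\mathrm dy,\mathrm du$ cancel, leaving
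\[
\mathrm d_P\ell=-(x'w'-xw'^3)\,\mathrm d\lambda-(u'-uw'^3)\,\mathrm d\mu.
\]
By the Jacobian criterion, $\phi$ is smooth at $(P,Q)\in X$ unless $x'w'=xw'^3$ and $u'=uw'^3$.

Suppose that these two equations hold. If $w'=0$, then $z'=0$, so $y'=0$ because $\ell=0$, and then $x'=0$ by the equation of $S$; this is impossible. So we may take $w'=1$, and then $(x',u')=(x,u)$. For a point of $X_\eta$, these two elements are algebraically independent over $K$, so its image under $\phi$ is $\eta$.
\end{proof}

It remains to find rational points. We use two classical facts.

\begin{itemize}
\item \emph{Cassels' embedding theorem} \cite{CAS}. Given finitely many elements of $K^\times$, there are infinitely many primes $p$ for which some embedding $K\hookrightarrow\Q_p$ sends all of them to $\Z_p^\times$.
\item \emph{The local Nagell--Lutz theorem} \cite[IV.6.1, VII.2.2]{SIL}. For an elliptic curve over $\Q_p$ with good reduction, where $p$ is odd, the kernel of reduction on $\Q_p$-points is torsion-free.
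\end{itemize}

\begin{proposition}\label{prop:dense}
Under the hypotheses of Theorem~\ref{thm:main}, the points $P\in B(K)$ for which $X_P(K)$ is infinite are Zariski-dense.
\end{proposition}

\begin{proof}
Let $P_0=[x_0:y_0:t_0:1]$ be a non-torsion $K$-point of $E$; then $y_0\neq0$. Embed $K$ in $\Q_p$, with $p\geq5$, so that all non-zero elements among $a,\dots,e,f_0,\dots,f_3,x_0,y_0,t_0$ are units. Let $\mathcal A\subset S(K)$ be the set of points admitting coordinates in $K$ with
\[
x,y\in\Z_p^\times,\qquad z,w\in p\Z_p,\qquad w\neq0.
\]
Put $\kappa=g_2h_1^2-g_1^2h_2$. This is homogeneous, so its vanishing at a point does not depend on the choice of coordinates.

\smallskip
\textbf{New points.} We claim that if $P\in\mathcal A$ and $\kappa(P)\neq0$, then $X_P$ is geometrically integral and contains infinitely many points of $\mathcal A$.

In coordinates as above, the equalities \eqref{eq:atO} hold modulo $p$. So $h_1$ and $h_3$ are units, and $C_P$ reduces to the smooth cubic \eqref{eq:CO} over $\mathbb F_p$. Hence $(C_P,o)$ is an elliptic curve with good reduction, and Lemma~\ref{lem:model} applies. The tangent line at $o$ is $(s,\tau)=(g_1m,h_1m)$, and on it the equation of $C_P$ becomes
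\begin{equation}\label{eq:tangent}
m^2\bigl(\kappa+(f_3h_1^3-h_3g_1^3)\,m\bigr)=0.
\end{equation}
Here $f_3h_1^3-h_3g_1^3$ is a unit, while $\kappa$ is a non-zero element of $p\Z_p$. The third point of intersection is therefore a $K$-point, different from $o$, in the kernel of reduction. It has infinite order, and its multiples are points $(s,\tau)\in C_P(K)$ with $s,\tau\in p\Z_p$. For each of them, the coordinates of $\nu_P(s,\tau)$ are congruent to $(x/4,-y/8,0,0)$ modulo $p$, and the last one is $w\ne0$. So $\nu_P(s,\tau)\in\mathcal A$, and the claim follows.

\smallskip
\textbf{Starting points.} We claim that infinitely many $P\in\mathcal A\cap E$ satisfy $\kappa(P)\neq0$.

Write $E$ as $y^2=x^3+\alpha x+\beta$, where $\alpha=a_4(f(t_0))$ and $\beta=a_6(f(t_0))$ lie in $\Z_p$. The smooth locus of this Weierstrass cubic is a group scheme over $\Z_p$, and $P_0$ is a section of it because $y_0$ is a unit. Its group of $\mathbb F_p$-points is finite, so infinitely many non-zero multiples $(x,y)$ of $P_0$ reduce to the point at infinity. For each of them, $x$ and $y$ have valuations $-2n$ and $-3n$ for some $n\geq1$. The coordinates $(p^{2n}x,p^{3n}y,p^nt_0,p^n)$ show that it lies in $\mathcal A$.

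It now suffices to see that $\kappa$ is not identically zero on $E$. With $z=t_0$ and $w=1$ we have $g_1=f'(t_0)$, $g_2=f''(t_0)/2$ and
\[
h_1=\frac{(3x^2+\alpha)^2}{4(x^3+\alpha x+\beta)}-3x,\qquad
h_2=\frac{(3x^2+\alpha)(ax+\delta)}{2(x^3+\alpha x+\beta)}-a,
\]
where $\delta=a_6'(f(t_0))$. At $x=\infty$, the function $h_1$ has a pole and $h_2$ takes the value $a/2$. So if $g_2\neq0$, then $\kappa$ has a pole. If $g_2=0$, then \eqref{eq:hyp} says that $g_1\neq0$ and $(a,\delta)\neq(0,0)$. In that case $h_2$ is not identically zero, and neither is $\kappa=-g_1^2h_2$.

\smallskip
\textbf{Zariski-density.} By the two claims, the Zariski closure of $\mathcal A$ contains the integral curve $X_P$ for infinitely many $P\in E$. Each such curve meets $E$ in at most $(-3K_S)\cdot(-K_S)=3$ points, one of which is $P$. So infinitely many of the curves are distinct, and $\mathcal A$ is dense in $S$. Its intersection with the non-empty open set $B\cap\{\kappa\neq0\}$ is then dense as well, and by the first claim $X_P(K)$ is infinite for every $P$ in this intersection.
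\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The smooth projective surface $S_{\bar K}$ is rational, hence algebraically simply connected \cite[Exp.~XI, 1.2]{SGA}. Propositions~\ref{prop:envelope} and~\ref{prop:dense} show that the nodal family $X$ satisfies the remaining hypotheses of Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:flex}
The point found in \eqref{eq:tangent} represents the class $H-3o$ on $C_P$, where $H$ is a line section. Taking the line $s=0$ shows that this is the class used to produce points in \cite{DW} and in the introduction of \cite{DSW}. In the configuration \eqref{eq:exc}, both $g_2$ and $h_2$ vanish identically on $E$. Then $o$ is a flex of every smooth $C_P$ with $P\in E$, and the class is zero. This is the reason for the hypothesis \eqref{eq:hyp}.
\end{remark}

We end with the corollary, which is the only place where Merel's theorem is used.

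\begin{proof}[Proof of Corollary~\ref{cor:dense}]
The Hilbert property implies density by definition. Conversely, by Merel's theorem and its extension to finitely generated fields \cite[Appendix]{DW}, a single integer $n\geq1$ kills the $K$-rational torsion of all elliptic curves over $K$. The $n$-torsion points of the smooth members of $|{-K_S}|$ lie in a proper closed subset of $S$. So if $S(K)$ is dense, then it contains a non-torsion point of a smooth member $z=t_0w$ with $f''(t_0)\neq0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
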